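\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\dC{\mathbb C}
\newcommand\dR{\mathbb R}
\newcommand\wt{\widetilde}
\newcommand\one{\mathbf 1}
\renewcommand{\phi}{\varphi}
\newcommand\step[1]{\medskip\noindent\textit{Step #1.}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\RE{Re}

\title[Geometrically induced eigenvalues of Dirac operators]
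{Weyl functions and geometrically induced eigenvalues of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dirac operators with a Lorentz scalar $\delta$-shell interaction, possibly combined
with a weaker electrostatic one, are studied on locally deformed broken lines in
$\dR^2$ and on locally deformed planes in $\dR^3$. We prove that if the interaction
is attractive and the essential spectrum has a gap, then the gap contains an
eigenvalue unless the support of the interaction is flat. No further condition is
imposed on the coupling constants, the mass or the size of the deformation. The proof
turns the absence of eigenvalues into an inequality for the Weyl function of a quasi
boundary triple at the edge of the gap, and shows that this inequality holds only for
hyperplanes.
\end{abstract}

\maketitle

% *******************************************************************
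\section{Introduction}
% *******************************************************************

\noindent
A quantum particle which is attracted to an infinite curve or surface can be trapped
by a bend. For Schr\"odinger operators with $\delta$-potentials on asymptotically
straight curves this was proved, for every coupling strength, in \cite{EI01}; for
surfaces see \cite{EK03,EKL18}. The relativistic counterparts of these models are
Dirac operators with $\delta$-shell interactions. Their construction by means of
boundary integral operators and boundary triples can be found in
\cite{AMV14,BEHL18,BHSS24}.

Let $\Sigma$ be an unbounded hypersurface in $\dR^d$, $d\in\{2,3\}$, and let $m>0$.
We are concerned with the operator $A_{\eta,\tau}$ which is formally given by
\begin{equation}\label{formal}
  -i\alpha\cdot\nabla+m\beta+(\eta+\tau\beta)\,\delta_\Sigma,
  \qquad \eta,\tau\in\dR,\quad |\eta|<|\tau|.
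\end{equation}
Here $\tau$ is the Lorentz scalar and $\eta$ the electrostatic coupling constant.
In the principal case $\eta=0$, $\tau<0$, and for a flat $\Sigma$, the spectrum is the
complement of the interval
\begin{equation}\label{gapintro}
  \biggl(-m\,\frac{|4-\tau^2|}{4+\tau^2},\;m\,\frac{|4-\tau^2|}{4+\tau^2}\biggr).
\end{equation}
The problem is to decide whether every local deformation of $\Sigma$ creates an
eigenvalue in this gap, whatever the value of $\tau\neq-2$. The non-relativistic
arguments do not carry over. The operator is not semibounded, and in its square the
attractive curvature terms compete with terms of the same order which come from the
rotation of the spinor along $\Sigma$; see the large mass analysis for compact
surfaces in \cite{HOP18}.

The straight line is treated in \cite{BHT23}, and self-adjointness and the essential
spectrum for locally deformed planes are studied in \cite{B22}. For a broken line and
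$\eta=0$ it is shown in \cite{FHL24} that the gap \eqref{gapintro} contains
arbitrarily many eigenvalues if the opening angle is small enough. The recent preprint
\cite{HLV26} is also devoted to the discrete spectrum of Lorentz scalar interactions
on unbounded curves. We have not compared its hypotheses with ours in detail, and the
case $d=2$, $\eta=0$ of our theorem may overlap with it. To our knowledge there is no
existence result which covers all curves and all couplings, and none for deformed
planes in $\dR^3$.

The aim of this paper is to settle the problem in both dimensions. We allow $\Sigma$
to be a Lipschitz curve with two straight ends, the graph of a compactly supported
Lipschitz function on $\dR^2$, or a smooth connected local deformation of a plane of
arbitrary genus. Theorem~\ref{thm:main} states that
\[
  \sigma_{\rm disc}(A_{\eta,\tau})\neq\emptyset
  \quad\Longleftrightarrow\quad
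  \tau<0,\;\;\tau^2-\eta^2\neq4,\;\;\text{and $\Sigma$ is not a hyperplane.}
\]
The first two conditions on the right only say that the interaction is attractive and
that the gap is open.

Our starting point is the method of Behrndt, Langer, Lotoreichik and Rohleder
\cite{BLLR17}. They deduce self-adjointness of an extension $A_{[B]}$, and the absence
of spectrum in a given interval, from the invertibility of $I-BM(\lambda)$, where $M$
is the Weyl function of a quasi boundary triple. Since the invertibility comes from
the decay of $M$ and not from compactness, non-compact boundaries are admissible. For
\eqref{formal} the Weyl function does not decay, but the real part of $\beta M$ does
along the imaginary axis, and this is enough for self-adjointness. We then use the
link between $M$ and the spectrum in the opposite direction. If there is no eigenvalue,
then $I-BM(\lambda)$ is invertible throughout the gap. In Section~\ref{sec2} we show
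that this forces an inequality of the form
\begin{equation}\label{hypointro}
  \|L^*\phi\|\le C\|L\phi\|
\end{equation}
for an operator $L$ built from the Weyl function at the edge of the gap. For a
hyperplane $L$ is normal. In Section~\ref{sec3} we prove that \eqref{hypointro} fails
for every other $\Sigma$: it produces a solution of an overdetermined problem, and
this solution forces $\Sigma$ to be flat.

Several ideas in the proof have well-known origins. Binding by perturbation of a
threshold solution goes back to \cite{GJ92}, and the quadratic identity
\eqref{calderon} for the Cauchy operator was used for shell interactions in
\cite{AMV14}. The threshold solutions are curved versions of the domain wall modes of
\cite{JR76}, and their construction is modelled on Witten's proof of the positive
energy theorem \cite{W81}. In the rigidity proof we adapt Schiffer's uniqueness
argument from inverse scattering \cite[Section~5.1]{CK}, and for $d=2$ we use the
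primitive of the square of a spinor, as is done for the Ising model in \cite{S10}.

% *******************************************************************
\section{Quasi boundary triples, Weyl functions and spectral gaps}\label{sec2}
% *******************************************************************

\noindent
Let $S$ be a closed symmetric operator with dense domain in a Hilbert space $\cH$, and
let $\{\cG,\Gamma_0,\Gamma_1\}$ be a quasi boundary triple for $T\subset S^*$ in the
sense of \cite{BL07}. This means that $\overline T=S^*$, that the map
$(\Gamma_0,\Gamma_1)^\top:\dom T\to\cG\times\cG$ has dense range, that
$A_0=T\upharpoonright\ker\Gamma_0$ is self-adjoint, and that
\[
  (Tf,g)-(f,Tg)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom T.
\]
We only need the case $\ran\Gamma_0=\cG$. For $\lambda\in\rho(A_0)$ the values
\[
  \gamma(\lambda)=\bigl(\Gamma_0\upharpoonright\ker(T-\lambda)\bigr)^{-1},
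  \qquad M(\lambda)=\Gamma_1\gamma(\lambda)
\]
of the $\gamma$-field and of the Weyl function are then bounded and everywhere defined,
and one has $\gamma(\lambda)^*=\Gamma_1(A_0-\overline\lambda)^{-1}$ and
$M(\lambda)^*=M(\overline\lambda)$. For a bounded and boundedly invertible self-adjoint
operator $B$ in $\cG$ we set
\[
  A_{[B]}=T\upharpoonright\ker(\Gamma_0-B\Gamma_1),\qquad
  \Theta(\lambda)=M(\lambda)-B^{-1}.
\]
From now on `invertible' means `boundedly invertible', and $C$ denotes a constant which
may change from line to line.

\begin{lemma}\label{lem:BS}
\textup{(i)} If $\Theta(\lambda)$ is invertible for some non-real $\lambda$, then
$A_{[B]}$ is self-adjoint.

\textup{(ii)} Let $A_{[B]}$ be self-adjoint, let $\lambda\in\rho(A_0)\cap\dR$, and
assume that $\Theta(\lambda)$ has closed range and finite-dimensional kernel. Then
$\lambda\notin\sigma_{\rm ess}(A_{[B]})$, and $\lambda$ is an eigenvalue of $A_{[B]}$
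if and only if $\Theta(\lambda)$ is not invertible.
\end{lemma}

\begin{proof}
(i) We have $I-BM(\lambda)=-B\Theta(\lambda)$ and
$\Theta(\overline\lambda)=\Theta(\lambda)^*$. Hence this is
\cite[Corollary~2.5]{BLLR17}, whose range conditions are void as $\ran\Gamma_0=\cG$.

(ii) For $f\in\dom A_{[B]}$ and $g=(A_{[B]}-\lambda)f$ we have
\[
  f=(A_0-\lambda)^{-1}g+\gamma(\lambda)\Gamma_0f,\qquad
  \Theta(\lambda)\Gamma_0f=-\gamma(\lambda)^*g .
\]
It follows that $\ker(A_{[B]}-\lambda)=\gamma(\lambda)\ker\Theta(\lambda)$, and that
the distance from $f$ to this finite-dimensional space is at most $C\|g\|$. Thus
$\lambda\notin\sigma_{\rm ess}(A_{[B]})$. The last assertion holds because
$\gamma(\lambda)$ is injective and $\Theta(\lambda)$ is self-adjoint with closed range.
\end{proof}

For Dirac operators $\Theta(\lambda)$ will turn out to be congruent to one of the
operators in condition (iv) of the next theorem, with $r=r_0$ corresponding to an edge
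of the gap. The theorem describes what invertibility up to the edge implies.

\begin{theorem}\label{thm:abstract}
Let $t>0$, $t\ne\frac12$, and define $r_0>0$ by $\cosh r_0=t+\frac1{4t}$. Let $\beta$
and $J$ be unitary self-adjoint operators in $\cG$, and let $P(r)$, $r\in[0,r_0]$, be a
norm continuous family of bounded operators in $\cG$ with the following properties:
\begin{enumerate}
\item[(i)] $P(r)^*=\beta P(r)\beta$ for all $r$;
\item[(ii)] some unitary or anti-unitary operator $U$ commutes with all $P(r)$ and
  anticommutes with $\beta$;
\item[(iii)] $(JP(r_0))^2=\frac14$;
\item[(iv)] for each $r\in[0,r_0)$ at least one of the two operators
  \[
    \bigl(P(r)-t\cosh r\bigr)\beta\pm t\sinh r
  \]
  is invertible.
\end{enumerate}
Then there is a constant $C>0$ such that $L=P(r_0)-\frac12$ satisfies
\begin{equation}\label{hypo}
  C^{-1}\|L\phi\|\le\|L^*\phi\|\le C\|L\phi\|,\qquad\phi\in\cG.
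\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1.}
The operator $W(r)=(P(r)-t\cosh r)\beta$ is self-adjoint by (i), and its spectrum is
symmetric about $0$ by (ii). Hence, by (iv), the circle $|z|=t\sinh r$ lies in
$\rho(W(r))$ for $0<r<r_0$. The corresponding Riesz projection depends norm
continuously on $r$. It vanishes for small $r$, since $W(0)$ is invertible, and
therefore it vanishes for all $r\in(0,r_0)$. Thus
$\|W(r)\phi\|\ge t\sinh r\,\|\phi\|$, and by continuity this holds for $r=r_0$ too.

Put $b=t^2-\frac14\neq0$. Then $t\cosh r_0=\frac12+b$ and $t\sinh r_0=|b|$, so that
$\|(L-b)\phi\|\ge|b|\,\|\phi\|$ for all $\phi\in\cG$. In other words,
\[
  F=L^*L-b(L+L^*)\ge0 .
\]

\step2
By (iii) the operators $\Pi_\pm=\frac12\mp JP(r_0)$ are complementary projections. If
$\phi\in\ran\Pi_\pm$, then $P(r_0)\phi=\mp\frac12J\phi$, that is,
\begin{equation}\label{onesided}
  L\phi=-\tfrac12(I\pm J)\phi .
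\end{equation}
Since $\frac12(I\pm J)$ is an orthogonal projection, we get
$(L\phi,\phi)=-\|L\phi\|^2$ and $(F\phi,\phi)=(1+2b)\|L\phi\|^2$. As $F\ge0$, it follows
that
\[
  \|F\phi\|^2\le\|F\|\,(F\phi,\phi)\le C\|L\phi\|^2 .
\]
The identity $bL^*\phi=(L^*-b)L\phi-F\phi$ now yields $\|L^*\phi\|\le C\|L\phi\|$ for
$\phi\in\ran\Pi_\pm$.

\step3
For arbitrary $\phi\in\cG$ the vectors $L\Pi_+\phi$ and $L\Pi_-\phi$ are orthogonal by
\eqref{onesided}. Hence Step~2 gives the second inequality in \eqref{hypo}. The first
one follows from it because $L^*=\beta L\beta$.
\end{proof}

% *******************************************************************
\section{Dirac operators with $\delta$-shell interactions on \\
non-compact hypersurfaces}\label{sec3}
% *******************************************************************

\noindent
We now apply these results to \eqref{formal}. The geometric setting is as follows.

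\begin{hypothesis}\label{hyp}
The space $\dR^d$ is the disjoint union of two connected Lipschitz domains $\Omega_\pm$
and their common boundary $\Sigma$, and one of the following conditions holds:
\begin{enumerate}
\item[(a)] $d=2$, and $\Sigma$ is a simple curve which, outside some disc, consists of
  two half-lines pointing in different (possibly opposite) directions;
\item[(b)] $d=3$, and $\Sigma$ is the graph of a compactly supported Lipschitz function;
\item[(c)] $d=3$, and $\Sigma$ is a connected $C^\infty$-surface which coincides with a
  plane outside some ball.
\end{enumerate}
\end{hypothesis}

Let $\nu$ be the unit normal pointing into $\Omega_+$. Let $N=2$ if $d=2$ and $N=4$ if
$d=3$, and let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian $N\times N$
matrices whose squares equal $I$. We work in $\cH=L^2(\dR^d;\dC^N)$ and
$\cG=L^2(\Sigma;\dC^N)$. It is convenient to use
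\[
  e_j=i\beta\alpha_j,\qquad \cD=\sum_{j=1}^d e_j\partial_j,\qquad
  J=e\cdot\nu=\sum_{j=1}^d e_j\nu_j .
\]
The matrices $e_1,\dots,e_d,\beta$ are again anticommuting Hermitian involutions. Hence
$\cD^2=\Delta$, and $J$ is unitary and self-adjoint in $\cG$ with $J\beta=-\beta J$.
For $d=2$ we choose the basis of $\dC^2$ so that $e_1,e_2$ are real; then
$\beta=\pm ie_1e_2$ is purely imaginary. The free Dirac operator
\[
  A_0=-i\alpha\cdot\nabla+m\beta=m\beta+\cD\beta,\qquad\dom A_0=H^1(\dR^d;\dC^N),
\]
is self-adjoint with spectrum $\dR\setminus(-m,m)$.

For $\kappa>0$ let $G_\kappa$ be the decaying fundamental solution of
$-\Delta+\kappa^2$. It satisfies
\begin{equation}\label{kernel}
  |G_\kappa(x)|+|\nabla G_\kappa(x)|\le C_\kappa|x|^{1-d}e^{-\kappa|x|/2}.
\end{equation}
For $\phi\in\cG$ and $x\in\Sigma$ we define
\[
  V_\kappa\phi(x)=\int_\Sigma G_\kappa(x-y)\phi(y)\,dy,\qquad
  Q_\kappa\phi(x)=\mathrm{p.v.}\int_\Sigma(\cD G_\kappa)(x-y)\phi(y)\,dy,
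\]
where $dy$ is the surface measure, and we set
\[
  P_\kappa=\kappa V_\kappa+Q_\kappa,\qquad
  \Psi_\kappa\phi=(\kappa+\cD)G_\kappa*(\phi\,\delta_\Sigma)
  =(\kappa-\cD)^{-1}(\phi\,\delta_\Sigma)\in\cH .
\]
The part of $\Sigma$ in any ball of radius $\varrho$ has measure at most
$C\varrho^{d-1}$. By the Schur test the non-negative operator $V_\kappa$ therefore
satisfies the decay estimate
\begin{equation}\label{decay}
  \|V_\kappa\|\le C/\kappa,\qquad\kappa>0.
\end{equation}

We use two standard facts on layer potentials for Lipschitz boundaries; see
\cite{CMM82,V84,MM99}, and \cite{AMV14,BHSS24} for the Dirac setting. They are local,
and by \eqref{kernel} they apply to our unbounded $\Sigma$. First, $Q_\kappa$ is bounded
in $\cG$. Secondly, $f=\Psi_\kappa\phi$ has non-tangential limits
\begin{equation}\label{jump}
  f_\pm=P_\kappa\phi\mp\tfrac12J\phi
\end{equation}
from $\Omega_\pm$, for which the Gauss formula
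\begin{equation}\label{gauss}
  \cD(\one_{\Omega_\pm}f)=\one_{\Omega_\pm}\cD f\pm Jf_\pm\,\delta_\Sigma
\end{equation}
holds; on the right $\cD f$ is computed off $\Sigma$. Formula \eqref{gauss} also holds
for $f\in H^1(\Omega_\pm;\dC^N)$ and its trace $f_\pm$.

Let us draw some conclusions. The kernel of $Q_\kappa$ is odd, Hermitian and
anticommutes with $\beta$, so that
\begin{equation}\label{adjoint}
  Q_\kappa^*=-Q_\kappa=\beta Q_\kappa\beta,\qquad P_\kappa^*=\beta P_\kappa\beta .
\end{equation}
The operator $P_\kappa$ is norm continuous in $\kappa$, because the $\kappa$-derivative
of its kernel is at most weakly singular and decays exponentially. Next, \eqref{jump}
and \eqref{gauss} give Cauchy's formula
\begin{equation}\label{cauchy}
  \one_{\Omega_\pm}\Psi_\kappa\phi=\Psi_\kappa\bigl(\tfrac12\mp JP_\kappa\bigr)\phi,
\end{equation}
since $\kappa-\cD$ maps both sides to the same distribution. As $\Psi_\kappa$ is
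injective, the operators $\frac12\mp JP_\kappa$ are projections, that is,
\begin{equation}\label{calderon}
  (JP_\kappa)^2=\tfrac14 .
\end{equation}

We shall also need the weight $w(x)=(1+|x|^2)^{-1}$ and the Hilbert space
$\cG_w=\{\phi:w\phi\in\cG\}$, in which $\cG$ is dense. By \eqref{kernel} and the bound
$|w(x)/w(y)-1|\le C|x-y|(1+|x-y|)$ the operators $V_\kappa$ and $Q_\kappa$ extend to
bounded operators in $\cG_w$. The identities \eqref{cauchy} and \eqref{calderon} extend
by continuity, and $P_\kappa^*$ will also denote the extension $\kappa V_\kappa-Q_\kappa$.
For compact $K\subset\Sigma$ the operator $\one_KV_\kappa:\cG_w\to\cG$ is compact, since
its kernel is weakly singular and decays exponentially.

The quasi boundary triple below is the one from \cite{BEHL18}. Let
$\tr:\dom A_0\to\cG$ be the trace map, let $S=A_0\upharpoonright\ker\tr$, and put
$\Phi\phi=\Psi_m\beta\phi=A_0^{-1}(\phi\,\delta_\Sigma)$. Define
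\[
  T(g+\Phi\phi)=A_0g,\qquad g\in\dom A_0,\;\;\phi\in\cG .
\]
The decomposition is unique because $\phi\,\delta_\Sigma\notin\cH$ for $\phi\neq0$.
By \eqref{gauss}, $\dom T$ contains $H^1(\Omega_+;\dC^N)\oplus H^1(\Omega_-;\dC^N)$.

\begin{proposition}\label{prop:triple}
The maps
\[
  \Gamma_0f=-i(\alpha\cdot\nu)(f_+-f_-),\qquad\Gamma_1f=\tfrac12(f_++f_-)
\]
define a quasi boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ for $T\subset S^*$ with
$\ran\Gamma_0=\cG$ and $T\upharpoonright\ker\Gamma_0=A_0$. For
$\lambda\in(-m,m)\cup i\dR$ its Weyl function is given by
\begin{equation}\label{weyl}
  M(\lambda)=(m\beta+\lambda)V_\kappa+Q_\kappa\beta,\qquad\kappa=\sqrt{m^2-\lambda^2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{jump} and $J\beta=-i\alpha\cdot\nu$ we have $\Gamma_0(g+\Phi\phi)=\phi$ and
$\Gamma_1(g+\Phi\phi)=\tr g+P_m\beta\phi$. The relation $(A_0g,\Phi\phi)=(\tr g,\phi)$
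implies $T^*=S$, and it implies Green's identity because $P_m\beta$ is self-adjoint.
The range of $(\Gamma_0,\Gamma_1)^\top$ is dense since $\ran\tr$ is dense. Finally,
\[
  \gamma(\lambda)\phi=(A_0-\lambda)^{-1}(\phi\,\delta_\Sigma)
  =\Psi_\kappa\beta\phi+\bigl((m-\kappa)\beta+\lambda\bigr)G_\kappa*(\phi\,\delta_\Sigma).
\]
The last term belongs to $\dom A_0$, and \eqref{weyl} follows from \eqref{jump}.
\end{proof}

For $|\eta|<|\tau|$ we define $A_{\eta,\tau}=A_{[B]}$ with $B=-(\eta+\tau\beta)$. Thus
$A_{\eta,\tau}$ is the restriction of $T$ by the usual transmission condition
\begin{equation}\label{transmission}
  i(\alpha\cdot\nu)(f_+-f_-)=\tfrac12(\eta+\tau\beta)(f_++f_-).
\end{equation}
For $\tau<0$ we introduce $t>0$, $s_*\in\dR$ and $r_0\ge0$ by
\[
  t=\frac1{\sqrt{\tau^2-\eta^2}},\qquad\tanh s_*=\frac\eta{|\tau|},\qquad
  \cosh r_0=t+\frac1{4t},
\]
and we set
\[
  E_*=m\tanh s_*,\qquad E_\pm=m\tanh(s_*\pm r_0).
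\]
Note that $r_0=0$ exactly when $\tau^2-\eta^2=4$, and that $B^{-1}=t\beta e^{s_*\beta}$.
Write $\lambda\in(-m,m)$ as $\lambda=m\tanh s$ with $s=s_*+r$. Then $\kappa=m/\cosh s$
and $m\beta+\lambda=\kappa\beta e^{s\beta}$. Since $Q_\kappa$ anticommutes with $\beta$,
\eqref{weyl} yields the congruence
\begin{equation}\label{boost}
  e^{-s\beta/2}\,\Theta(\lambda)\,e^{-s\beta/2}
  =\bigl(P_\kappa-t\cosh r\bigr)\beta+t\sinh r .
\end{equation}

At infinity we compare $\Sigma$ with hyperplanes. Fix a large $R$. The part of $\Sigma$
in $\{|x|>R\}$ consists of two flat ends $\Sigma_j$ in case (a), and of one in cases (b)
and (c). Let $\Lambda_j$ be the hyperplane containing $\Sigma_j$. Define the Lipschitz
function $\theta_j$ on $\Sigma\cup\Lambda_j$ by $\theta_j(x)=\min\{1,|x|-R\}$ on
$\Sigma_j$ and $\theta_j=0$ elsewhere. Multiplication by $\theta_j$ maps functions on
$\Sigma$ to functions on $\Lambda_j$ and vice versa. A superscript $\Lambda$ indicates
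that an operator is formed with a hyperplane $\Lambda$ in place of $\Sigma$. The operator
$P_\kappa^\Lambda$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
  p(\xi)=\frac{\kappa+i\,e\cdot\xi}{2\sqrt{\kappa^2+|\xi|^2}},\qquad
  \bigl(p(\xi)-c\bigr)^*\bigl(p(\xi)-c\bigr)
  =\frac14+c^2-\frac{c\kappa}{\sqrt{\kappa^2+|\xi|^2}},
\end{equation}
where $\xi$ is tangent to $\Lambda$ and $c\in\dR$.

\begin{lemma}\label{lem:ends}
Let $Z$ be a linear combination of $I$, $V_\kappa$ and $Q_\kappa$ with constant matrix
coefficients. Then $\theta_jZ-Z^{\Lambda_j}\theta_j$ and
$Z\theta_j-\theta_jZ^{\Lambda_j}$ are compact. For some $a>0$ they remain bounded when
they are multiplied by $e^{a|x|}$ on both sides.
\end{lemma}

\begin{proof}
Both operators have kernels $\pm(\theta_j(x)-\theta_j(y))k(x-y)$, where $k$ obeys the
bound in \eqref{kernel}. If $\theta_j(x)\ne\theta_j(y)$, then
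$|x-y|\ge c(|x|+|y|)-C$ with some $c>0$; in case (a) this is where the two ends must
have different directions. Hence the kernels are bounded by
$C|x-y|^{2-d}e^{-2a(|x|+|y|)}$ for some $a>0$, which implies both assertions.
\end{proof}

The next proposition contains the basic spectral properties of $A_{\eta,\tau}$. For
particular classes of $\Sigma$ these can be found in \cite{BHT23,B22,FHL24}.

\begin{proposition}\label{prop:spectrum}
Let $|\eta|<|\tau|$. Then $A_{\eta,\tau}$ is self-adjoint, and the following holds.
\begin{enumerate}
\item[(i)] If $\tau>0$, then $\sigma(A_{\eta,\tau})=\dR\setminus(-m,m)$.
\item[(ii)] If $\tau<0$, then
  $\sigma_{\rm ess}(A_{\eta,\tau})=\dR\setminus(E_-,E_+)$. A point
  $\lambda\in(E_-,E_+)$ is an eigenvalue if and only if $\Theta(\lambda)$ is not
  invertible. If $\Sigma$ is a hyperplane, there is no such eigenvalue.
\end{enumerate}
\end{proposition}

\begin{proof}
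\textit{Step 1.}
For $\lambda\in(-m,m)\cup i\dR$ we obtain from \eqref{weyl} and \eqref{adjoint} that
\begin{equation}\label{realpart}
  \RE\bigl(\beta\Theta(\lambda)\bigr)
  =(m+\beta\RE\lambda)V_\kappa+(\tau+\eta\beta)^{-1}.
\end{equation}
The matrix $(\tau+\eta\beta)^{-1}$ is definite. By \eqref{decay} the operator
\eqref{realpart} is uniformly definite for $\lambda=iy$ with large $y$. Hence
$\Theta(iy)$ is invertible, and $A_{\eta,\tau}$ is self-adjoint by
Lemma~\ref{lem:BS}\,(i). Since $\dR^d\setminus\Sigma$ contains arbitrarily large balls,
cut-off plane waves show that $\dR\setminus(-m,m)\subset\sigma_{\rm ess}(A_{\eta,\tau})$.
If $\tau>0$, then \eqref{realpart} is uniformly positive for each $\lambda\in(-m,m)$, and
(i) follows from Lemma~\ref{lem:BS}\,(ii). From now on let $\tau<0$.

\step2
Consider a hyperplane $\Lambda$. The matrix $(p(\xi)-t\cosh r)\beta$ is Hermitian and
traceless, and by \eqref{symbol} its square is the scalar
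\[
  t^2\sinh^2r+t\biggl(\cosh r_0-\frac{\kappa\cosh r}{\sqrt{\kappa^2+|\xi|^2}}\biggr).
\]
In view of \eqref{boost}, $\Theta^\Lambda(\lambda)$ is therefore invertible if $|r|<r_0$,
that is, if $\lambda\in(E_-,E_+)$. If $|r|\ge r_0$, then the symbol of
$\Theta^\Lambda(\lambda)$ annihilates a vector $\zeta\neq0$ at some $\xi$. In that case
take $\Lambda=\Lambda_1=\{x_d=0\}$ and $k=\sqrt{\kappa^2+|\xi|^2}$. The function
\[
  f=(m\beta+\lambda+\cD\beta)\,\frac{e^{i\xi\cdot x-k|x_d|}}{2k}\,\zeta
\]
solves the eigenvalue equation off $\Lambda$ and satisfies \eqref{transmission} on
$\Lambda$. Multiplying it by cut-off functions of width $n\to\infty$, centred
sufficiently far out on $\Sigma_1$, we obtain a singular sequence. Hence
$\dR\setminus(E_-,E_+)\subset\sigma_{\rm ess}(A_{\eta,\tau})$.

\step3
Let $\lambda\in(E_-,E_+)$, and assume that $\phi_n\to0$ weakly and
$\Theta(\lambda)\phi_n\to0$ in $\cG$. By Lemma~\ref{lem:ends} and the invertibility of
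$\Theta^{\Lambda_j}(\lambda)$ we have $\theta_j\phi_n\to0$ for each $j$. Thus
$\phi_n-\one_K\phi_n\to0$ for some compact $K$, and hence $V_\kappa\phi_n\to0$. Now
\eqref{realpart} shows that $\phi_n\to0$. So $\Theta(\lambda)$ has closed range and
finite-dimensional kernel, and Lemma~\ref{lem:BS}\,(ii) together with Step~2 gives (ii).
\end{proof}

We turn to the consequences of the inequality \eqref{hypo}. In the next two propositions
$\kappa>0$ is fixed and is omitted from the notation.

\begin{proposition}\label{prop:mode}
Assume that $L=P-\frac12$ satisfies \eqref{hypo}. Then there is a non-zero
$\phi\in\cG_w$ with $Q\phi=0$ such that $\psi=2\kappa\,G*(\phi\,\delta_\Sigma)$ is
continuous, belongs to $H^1_{\rm loc}(\dR^d;\dC^N)$ and satisfies
\begin{equation}\label{over}
  \cD\psi=\mp\kappa\psi\;\;\text{in }\Omega_\pm,\qquad
  \psi=\phi=J\phi\;\;\text{a.e.\ on }\Sigma .
\end{equation}
\end{proposition}

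\begin{proof}
\textit{Step 1.}
We first show that, for some compact $K\subset\Sigma$,
\begin{equation}\label{apriori}
  \|w\phi\|\le C\bigl(\|L\phi\|+\|\one_K\phi\|\bigr),\qquad\phi\in\cG .
\end{equation}
By \eqref{symbol} with $c=\frac12$ we have, for a hyperplane $\Lambda$,
\begin{equation}\label{flatnorm}
  \|L^\Lambda u\|^2\asymp\int\min\{|\xi|^2,1\}\,|\widehat u(\xi)|^2\,d\xi .
\end{equation}
Hence $u=u_1+u_2$ with $\|\nabla u_1\|+\|u_2\|\le C\|L^\Lambda u\|$. For a fixed ball
$D\subset\Lambda$, integration along rays gives
$\|wu_1\|\le C(\|\nabla u_1\|+\|\one_Du_1\|)$. Therefore
$\|wu\|\le C\|L^\Lambda u\|$ whenever $u$ vanishes on $D$. We apply this to
$u=\theta_j\phi$, with a ball $D\subset\Lambda_j$ on which $\theta_j=0$, and use
Lemma~\ref{lem:ends}. This yields
\[
  \|w\theta_j\phi\|\le C\bigl(\|L\phi\|+\|e^{-a|x|}\phi\|\bigr).
\]
Now sum over $j$. Outside a large compact set the last term is absorbed by
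$\|w\phi\|$, and \eqref{apriori} follows.

\step2
Let $\cN=\{\phi\in\cG_w:L\phi=L^*\phi=0\}$. In this step and the next we suppose that
$\cN=\{0\}$ and derive a contradiction. We claim that
\begin{equation}\label{hardy}
  \|w\phi\|\le C\|L\phi\|,\qquad\phi\in\cG .
\end{equation}
Otherwise there are $\phi_n\in\cG$ with $\|w\phi_n\|=1$ and $L\phi_n\to0$. By
\eqref{hypo} also $L^*\phi_n\to0$. Every weak limit point of $(\phi_n)$ in $\cG_w$
belongs to $\cN$, so $\phi_n\to0$ weakly in $\cG_w$. Since
\[
  \phi_n=2\kappa V\phi_n-(L+L^*)\phi_n
\]
and $\one_KV$ is compact, we get $\one_K\phi_n\to0$. This contradicts \eqref{apriori}.

\step3
Write $\Lambda=\Lambda_1$ and $\theta=\theta_1$. Fix $\zeta\in\dC^N\setminus\{0\}$ and a
function $\chi\in C_0^\infty(\dR^d)$ which equals $1$ near the origin, and set
$u_n(x)=\chi(x/n)\zeta$ for $x\in\Lambda$. Since $d\le3$, the functions
$|\xi|\widehat u_n$ are bounded in $L^2$, and they tend to $0$ in
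$L^2(\{|\xi|>\varepsilon\})$ for every $\varepsilon>0$. By \eqref{symbol} it follows that
$L^\Lambda u_n\to0$ weakly. Lemma~\ref{lem:ends} now shows that
\[
  L\theta u_n=\theta L^\Lambda u_n+(L\theta-\theta L^\Lambda)u_n\longrightarrow g
  \qquad\text{weakly in }\cG,
\]
where $g=(L\theta-\theta L^\Lambda)\zeta$ satisfies $e^{a|x|}g\in\cG$. By \eqref{hardy}
and \eqref{hypo},
\[
  |(\phi,g)|\le\|w\phi\|\,\|g/w\|\le C\|L^*\phi\|,\qquad\phi\in\cG .
\]
Hence, by the Riesz theorem, $g=Lh$ for some $h\in\cG$, and $L(\theta u_n-h)\to0$ weakly.
By \eqref{hardy} the map $L\phi\mapsto w\phi$ is bounded, so $w(\theta u_n-h)\to0$ weakly
as well. Thus $\theta\zeta=h\in\cG$. This is impossible since $\Sigma_1$ has infinite
measure. We conclude that $\cN\neq\{0\}$.

\step4
The elements of $\cN$ are characterized by $2\kappa V\phi=\phi$ and $Q\phi=0$. The space
$\cN$ is invariant under $\beta$ by \eqref{adjoint}. It is also invariant under $J$.
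Indeed, if $P\phi=\frac12\phi$, then $PJ\phi=\frac12J\phi$ by \eqref{calderon}, and the
same argument applies to $P^*=\beta P\beta$. Since $\beta$ and $J$ anticommute, there is
a non-zero $\phi\in\cN$ with $J\phi=\phi$. For this $\phi$ we have
\[
  \bigl(\tfrac12-JP\bigr)\phi=0,\qquad\bigl(\tfrac12+JP\bigr)\beta\phi=0 .
\]
By \eqref{cauchy}, $\Psi\phi$ vanishes in $\Omega_+$ and $\Psi\beta\phi$ vanishes in
$\Omega_-$. This means that $\psi=2\kappa\,G*(\phi\,\delta_\Sigma)$ satisfies
$(\kappa\pm\cD)\psi=0$ in $\Omega_\pm$. Moreover, $\psi\in H^1_{\rm loc}$ with trace
$2\kappa V\phi=\phi$. Finally, $|\cD\psi|=\kappa|\psi|$ a.e.\ in $\dR^d$. By elliptic
regularity $\psi\in W^{1,q}_{\rm loc}$ for all $q<\infty$, and so $\psi$ is continuous.
\end{proof}

The problem \eqref{over} is overdetermined. For $\Omega_+=\{x_d>0\}$ it is solved by
$\psi=e^{-\kappa|x_d|}\zeta$ with $e_d\zeta=\zeta$. We show that hyperplanes are the only
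possibility.

\begin{proposition}\label{prop:rigid}
If there are $\phi$ and $\psi$ as in the conclusion of Proposition~\ref{prop:mode}, then
$\Sigma$ is a hyperplane.
\end{proposition}

\begin{proof}
\textit{Step 1.}
Solutions of $\cD u=\pm\kappa u$ satisfy $\Delta u=\kappa^2u$ and are real analytic. If
an $H^1$-solution has zero trace on an open piece of a Lipschitz boundary, then by
\eqref{gauss} its extension by zero across this piece is again a solution. So it vanishes
in the adjacent connected component. In particular,
\begin{equation}\label{nonvanishing}
  \text{$\psi$ does not vanish on any non-empty open subset of $\Sigma$.}
\end{equation}

Suppose that, in suitable coordinates, $\Omega_+$ coincides with $\{x_d>0\}$ near some
point $x_0\in\Sigma$. Write $x=(x',x_d)$ and $\wt x=(x',-x_d)$, and mark mirror images
of sets by a tilde. The function $\psi_1(x)=e_d\psi(\wt x)$ satisfies
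$\cD\psi_1(x)=-e_d(\cD\psi)(\wt x)$. Hence $\cD\psi_1=-\kappa\psi_1$ in $\wt\Omega_-$,
which is the equation satisfied by $\psi$ in $\Omega_+$. On $\Sigma$ near $x_0$ we have
$\psi_1=J\psi=\psi$. Therefore
\begin{equation}\label{reflect}
  \psi(x)=e_d\psi(\wt x),\qquad x\in\overline O,
\end{equation}
where $O$ is the connected component of $\Omega_+\cap\wt\Omega_-$ adjacent to $x_0$.

\step2
Assume that we are in case (a). We first show that $\phi$ is bounded. For $x\in\Sigma_j$
and $|x|\to\infty$ it follows from \eqref{kernel} that
\[
  Q^{\Lambda_j}(\theta_j\phi)=Q\phi+O(e^{-a|x|})=O(e^{-a|x|}),\qquad
  2\kappa V^{\Lambda_j}(\theta_j\phi)=\phi+O(e^{-a|x|})
\]
with some $a>0$. By \eqref{symbol}, $Q^{\Lambda_j}$ equals the derivative of
$V^{\Lambda_j}$ along $\Lambda_j$, multiplied by a constant unitary matrix. Hence $\phi$
is bounded on each end, and by continuity on all of $\Sigma$. Consequently
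$|\psi(x)|\le Ce^{-a\dist(x,\Sigma)}$.

As $e_1$ and $e_2$ are real, we may pass to the real or the imaginary part and assume
that $\psi$ is real. Consider the vector field $X$ with components
$X_k=\psi^\top e_k\psi$, so that $|X|\le|\psi|^2$. In $\Omega_\pm$ we have
\[
  \operatorname{div}X=2\psi^\top\cD\psi=\mp2\kappa|\psi|^2,\qquad
  \partial_1X_2-\partial_2X_1=2\psi^\top e_2e_1\cD\psi=0,
\]
because $e_2e_1$ is antisymmetric. Since $X\in W^{1,q}_{\rm loc}$, it follows that
$X=\nabla v$ with $v\in C^1(\dR^2)$. On $\Sigma$ we have $X\cdot\nu=|\psi|^2$, so $X$ is
normal to $\Sigma$, and we can normalize $v$ by $v=0$ on $\Sigma$. The decay of $\psi$
shows that $v$ is bounded.

The function $\one_{\Omega_+}\min\{v,0\}$ is bounded and superharmonic in $\dR^2$. Hence
it is constant, and thus zero. Since $\Delta v=-2\kappa|\psi|^2$ does not vanish
identically in $\Omega_+$, the strong minimum principle gives $v>0$ in $\Omega_+$. In the
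same way $v<0$ in $\Omega_-$. Therefore $\Sigma=\{v=0\}$.

Now apply \eqref{reflect} with $x_0\in\Sigma_1$. It gives $X_1(x)=-X_1(\wt x)$ and
$X_2(x)=X_2(\wt x)$ in $O$, and hence $v(x)=-v(\wt x)$ on $\overline O$. If
$x\in\partial O$, then one of the points $x,\wt x$ lies on $\Sigma$, and so both do. Thus
$O$ is relatively closed in the connected sets $\Omega_+$ and $\wt\Omega_-$, which means
that $\Omega_+=O=\wt\Omega_-$. A fixed point of the reflection can then belong neither to
$\Omega_+$ nor to $\Omega_-$. Hence $\Lambda_1\subset\Sigma$, and $\Sigma=\Lambda_1$
because $\Sigma$ is a simple curve.

\step3
Assume that we are in case (b), with $\Omega_+=\{x_3>f(x')\}$. Then
$O=\{x_3>|f(x')|\}$. By \eqref{reflect} the function
\[
  u=\tfrac12(I+e_3)\psi
\]
satisfies $u(x)=u(\wt x)$ for $|x_3|\ge|f(x')|$. The bounded open set
$\{|x_3|<|f(x')|\}$ is symmetric and does not meet $\Sigma$. In this set
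$u(x)-u(\wt x)$ is annihilated by $-\Delta+\kappa^2$, and it vanishes on the boundary. By
the maximum principle $u$ is even in $x_3$ on all of $\dR^3$.

Hence the measure $(-\Delta+\kappa^2)u=2\kappa u\,\delta_\Sigma$ is even, and so it is
supported in $\Sigma\cap\wt\Sigma$. On the part of $\Sigma$ where $f\neq0$ we thus have
$u=0$, that is, $e_3\psi=-\psi$. Together with $J\psi=\psi$ and $Je_3+e_3J=2\nu_3$ this
gives $\nu_3|\psi|^2=-|\psi|^2$. Since $\nu_3>0$, the function $\psi$ vanishes on this
part of $\Sigma$. By \eqref{nonvanishing} we conclude that $f=0$.

\step4
Assume that we are in case (c) and that $\Sigma\ne\Lambda_1$. The function $\psi$ solves
a transmission problem for $-\Delta+\kappa^2$, with continuous trace and with
\begin{equation}\label{normaljump}
  \partial_\nu\psi_+-\partial_\nu\psi_-=-2\kappa\psi\qquad\text{on }\Sigma,
\end{equation}
where now $\psi_\pm=\psi|_{\Omega_\pm}$. By elliptic regularity
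\cite[Theorem~4.20]{McL} the functions $\psi_\pm$ are smooth up to $\Sigma$. We extend
them smoothly across $\Sigma$.

Since $\Sigma$ is connected, the relative interior of $\Sigma\cap\Lambda_1$ has a
boundary point in $\Sigma$. Choose coordinates such that $\Lambda_1=\{x_3=0\}$ and
$\nu=(0,0,1)$ at this point. In a small cylinder $D\times(-\varrho,\varrho)$ around it we
have $\Omega_+=\{x_3>f(x')\}$, where $f$ is smooth, $|f|<\varrho$, and $f$ vanishes on a
non-empty open subset of the disc $D$ but not identically. By \eqref{reflect}, with $u$
as in Step~3,
\begin{equation}\label{even}
  u(x',x_3)=u(x',-x_3),\qquad x'\in D,\quad|f(x')|\le|x_3|<\varrho .
\end{equation}
Let $Y$ be the set of points of $D$ at which $f$ vanishes to infinite order. It is
non-empty, relatively closed and different from $D$. Hence there is an open disc
$D'\subset D\setminus Y$ with a boundary point $y\in Y$. The set $\{f\ne0\}$ is dense in
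$D'$.

We write $g\sim0$ if $g(x')=O(|x'-y|^k)$ for all $k$. Put $u_\pm=\frac12(I+e_3)\psi_\pm$,
\[
  a_\pm(x')=\partial_3u_\pm(x',0),\qquad u_0(x')=u(x',f(x')).
\]
As $f\sim0$ and $\nabla f\sim0$, \eqref{normaljump} gives $a_+-a_-+2\kappa u_0\sim0$.
Differentiating \eqref{even} in $x_3$ and letting $x_3\downarrow|f(x')|$, we get
$a_++a_-\sim0$. Therefore
\begin{equation}\label{apm}
  a_\pm\pm\kappa u_0\sim0 .
\end{equation}
If $f(x')>0$, then the segment $\{x'\}\times[-f(x'),f(x')]$ lies in
$\overline{\Omega_-}$, and by \eqref{even} the integral of $\partial_3u_-$ over it
vanishes. Hence $|a_-(x')|\le C|f(x')|$. Likewise $|a_+(x')|\le C|f(x')|$ if $f(x')<0$.
By \eqref{apm} and continuity, $u_0(x')=O(|x'-y|^k)$ on $D'$ for every $k$. Since $D'$
contains a sector with vertex $y$, the Taylor series of $u_0$ at $y$ is zero, and so
$u_0\sim0$.

On $\Sigma$ we have $\psi=\frac12(I+J)\psi=u+\frac12(J-e_3)\psi$, and $J-e_3\sim0$. Thus
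all derivatives of $\psi_\pm$ with respect to $x'$ vanish at $(y,0)$. The equation
\[
  e_3\partial_3\psi_\pm=\mp\kappa\psi_\pm-e_1\partial_1\psi_\pm-e_2\partial_2\psi_\pm
\]
shows by induction that all other derivatives vanish there too. We now use the strong
unique continuation theorem for Dirac operators \cite{DO99,KY99}: an
$H^1_{\rm loc}$-solution of $|\cD\psi|\le C|\psi|$ in a connected open set which vanishes
to infinite order at one point is identically zero. This contradicts
\eqref{nonvanishing}, and the proof is complete.
\end{proof}

We can now combine these propositions with Theorem~\ref{thm:abstract} and obtain the main
result.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}, and let $m>0$ and $|\eta|<|\tau|$. The self-adjoint operator
$A_{\eta,\tau}$ has non-empty discrete spectrum if and only if $\tau<0$,
$\tau^2-\eta^2\neq4$ and $\Sigma$ is not a hyperplane. In this case
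\[
  \sigma_{\rm ess}(A_{\eta,\tau})=(-\infty,E_-]\cup[E_+,\infty),
\]
and each of the intervals $(E_-,E_*]$ and $[E_*,E_+)$ contains an eigenvalue.
\end{theorem}

\begin{proof}
The necessity of the three conditions and the formula for the essential spectrum follow
from Proposition~\ref{prop:spectrum}. Let $\tau<0$ and $\tau^2-\eta^2\ne4$, so that
$t\neq\frac12$. Fix one of the signs $\pm$, and suppose that the interval
\[
  \bigl\{m\tanh(s_*\pm r):0\le r<r_0\bigr\}
\]
contains no eigenvalue. We apply Theorem~\ref{thm:abstract} to
\[
  P(r)=P_{\kappa(r)},\qquad\kappa(r)=m/\cosh(s_*\pm r).
\]
Conditions (i) and (iii) are \eqref{adjoint} and \eqref{calderon}. In condition (ii) we
take for $U$ the complex conjugation if $d=2$, and the matrix $e_1e_2e_3$ if $d=3$. In
both cases $U$ commutes with all $e_j$ and anticommutes with $\beta$. Condition (iv)
follows from Proposition~\ref{prop:spectrum}\,(ii) and \eqref{boost}. Hence
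$L=P_{\kappa(r_0)}-\frac12$ satisfies \eqref{hypo}. By Propositions~\ref{prop:mode}
and~\ref{prop:rigid}, $\Sigma$ is a hyperplane.
\end{proof}

For $\eta=0$ we have $s_*=0$ and $\tanh r_0=|4-\tau^2|/(4+\tau^2)$, and the operator $U$
from the last proof anticommutes with $A_{0,\tau}$. This gives the answer to the question
in the introduction.

\begin{corollary}
Assume Hypothesis~\ref{hyp}, and suppose that $\Sigma$ is not a hyperplane. Then, for
every $m>0$ and every $\tau\in(-\infty,0)\setminus\{-2\}$, the operator $A_{0,\tau}$ has
discrete eigenvalues $\pm E$ with
\[
  0\le E<m\,\frac{|4-\tau^2|}{4+\tau^2}.
\]
In particular, this holds for a broken line with an arbitrary opening angle different
from $\pi$.
\end{corollary}

\begin{remark}
The operator $A_{\eta,\tau}$ extends the symmetric operator defined by
\eqref{transmission} on $H^1(\Omega_+;\dC^N)\oplus H^1(\Omega_-;\dC^N)$. The two
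therefore coincide whenever the latter is self-adjoint. At a corner of $\Sigma$ there may
be several self-adjoint extensions, see \cite{FHL24}, and $A_{\eta,\tau}$ is the one
whose domain consists of functions with square integrable boundary values.
\end{remark}

\begin{remark}
The assumption $d\le3$ enters in an essential way in Step~3 of the proof of
Proposition~\ref{prop:mode}. The assumption $|\eta|<|\tau|$ is used in \eqref{realpart}
and \eqref{boost}, and we make no claim for $|\eta|\ge|\tau|$. Deformations which only
decay at infinity are not covered either, because the proof of
Proposition~\ref{prop:rigid} requires an exactly flat piece of $\Sigma$.
\end{remark}

% *******************************************************************
\end{document}
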